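\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{{\bf A direct proof of the measurability of optimal plans}}
\centerline{{\bf depending on a parameter}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We give a short proof of the theorem of Bogachev and Malofeev on the Borel
measurability of transportation costs and optimal plans when the marginals
and a lower semicontinuous cost function depend on a parameter from a Souslin
space. No projection, separation, selection or duality theorem is used.
The proof works for marginals on all completely regular Souslin spaces, and
it covers at the same time continuous costs with an arbitrary measurable
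space of parameters.

\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on spaces $X$ and $Y$, and
let $\Pi(\mu,\nu)$ be the set of plans, that is, of probability measures on
$X\times Y$ with marginals $\mu$ and~$\nu$. The Kantorovich problem with a
cost function $h\ge 0$ asks for the value
$$
K_h(\mu,\nu)=\inf\biggl\{\int h\, d\sigma\colon \sigma\in\Pi(\mu,\nu)\biggr\}
$$
and for optimal plans, at which this value is attained. When the data
$h_t,\mu_t,\nu_t$ are measurable in a parameter $t\in T$, one wants the value
and some optimal plan to be measurable in $t$ as well.

A fixed cost function is treated in \cite{V} and \cite{DePR}, and continuous
costs depending on a parameter in~\cite{Zhang}. Bogachev and Malofeev
\cite[Theorem~4.2]{BM} obtained Borel measurability for jointly Borel costs
that are only lower semicontinuous in $(x,y)$, with $T$ a Souslin space.
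They truncate the cost, restrict the marginals to compact sets measurably
depending on~$t$, construct Lipschitz approximations of the cost, and use
duality to pass to the limit. Along the way they apply several times the
Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kech}, by which a Borel set with
$\sigma$-compact sections has a Borel projection and a Borel selection.
Their proof is for Polish or Luzin spaces $X$ and~$Y$, and the case of
Souslin spaces is raised as a question in \cite[Remark~5.12(ii)]{BM}.
Problems with density constraints and nonlinear problems are studied in
\cite{BDM}, \cite{B22}, and~\cite{BM22}.

The shortest earlier route known to us applies the Arsenin--Kunugui theorem
directly to sets of pairs $(t,\sigma)$: to the sublevel sets of the cost
functional and then to the set of minimizers. This is the scheme of Brown and
Purves~\cite{BP}; for recent uses in optimal transport see
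\cite[Section~3]{Ton} and \cite[Appendix~A.5]{GW}. It takes little space,
but only because the difficulty lies in the quoted theorem. Indeed, the
projection theorem for compact sections is itself a special case of the
result to be proved (Remark~\ref{rem}). Even for compact sections, the
textbook justification passes through the separation theorems of Luzin and
Novikov, the Kunugui--Novikov theorem, Novikov's projection theorem, and a
selection theorem (see \cite[Section~28]{Kech}). One must also check that the
sets of plans are compact and that the cost functional is lower
semicontinuous and jointly Borel.

We replace this chain with one argument on nested sets and one formula.
The argument, applied to the cost function rather than to sets of measures,
shows that $h$ is a countable supremum of multiples of indicators of
rectangles. The formula, (\ref{pen}) below, then represents the whole
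problem, constraints included, as an increasing limit of continuous
minimization problems on a fixed compact subset of~$[0,1]$. The smallest
minimizer of the limit problem gives the required plan.

The ingredients have classical sources. Lemma~\ref{lem-rect} is the
Kunugui--Novikov theorem \cite[Theorem~28.7]{Kech}. We prove it in one step by
adapting to rectangles Mokobodzki's proof of Novikov's separation theorem
(see \cite[Theorem~28.5]{Kech}). Monotone approximation by functions
measurable in one variable and continuous in the other is a known device,
see \cite{Sch}, \cite{KN}, and \cite[Lemma~5.6]{BM}. So is the choice of the
least point of a compact set of reals. Our contribution is the arrangement
that makes these devices suffice.

Section~2 lists the general facts we use. The results are stated in Section~3
and proved in Section~4. Conditional measures and the Skorohod
parametrization, the other subjects of \cite{BM}, are not considered here.

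\section{Notation and standard facts}

A Souslin space is a Hausdorff space that is empty or is a continuous image
of a complete separable metric space. We write $\mathcal{B}(X)$ for the Borel
$\sigma$-algebra of~$X$, $\mathcal{P}(X)$ for the space of Borel probability
measures with the weak topology, and $I_A$ for the indicator of a set~$A$.
For $G\subset T\times Z$ we put $G_t=\{z\colon (t,z)\in G\}$.
The space $C=\{0,1\}^{\mathbb{N}}$ is identified with the Cantor set
in~$[0,1]$. The clopen subsets of $C$ form a countable algebra and a base of
the topology, and the same holds for $C\times C$.

We need only the following basic facts, see \cite[Chapters~6--8]{B07} and,
for~(F4), \cite[Theorem~4.18]{Kech}.

\vskip .05in

(F1) Finite products and Borel subsets of Souslin spaces are Souslin. So is
the image of a Souslin space under a Borel mapping to~$C$. For Souslin spaces
$\mathcal{B}(X\times Y)=\mathcal{B}(X)\otimes\mathcal{B}(Y)$.

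(F2) A Souslin subset of a compact metric space is measurable with respect to
every Borel probability measure.

(F3) If $Q$ is a compact metric space, then $\mathcal{P}(Q)$ is compact and
metrizable. For a Souslin set $Z\subset Q$, extension by zero is a
homeomorphism of $\mathcal{P}(Z)$ onto
$\{\sigma\in\mathcal{P}(Q)\colon \sigma(Z)=1\}$. We identify these two spaces.

(F4) Every nonempty compact metric space is a continuous image of~$C$.

(F5) If $X$ is a completely regular Souslin space, then a mapping
$t\mapsto\mu_t$ from a measurable space to $\mathcal{P}(X)$ is measurable
precisely when the functions $t\mapsto\mu_t(A)$, $A\in\mathcal{B}(X)$, are
measurable.

\section{Optimal plans depending on a parameter}

Let $X$ and $Y$ be completely regular Souslin spaces and let
$(T,\mathcal{T})$ be a measurable space. We are given $\mathcal{T}$-measurable
mappings $t\mapsto\mu_t\in\mathcal{P}(X)$ and $t\mapsto\nu_t\in\mathcal{P}(Y)$
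and a $\mathcal{T}\otimes\mathcal{B}(X)\otimes\mathcal{B}(Y)$-measurable
function
$$
h\colon T\times X\times Y\to[0,+\infty].
$$
Put $h_t=h(t,\cdot,\cdot)$ and $K(t)=K_{h_t}(\mu_t,\nu_t)$, and let
$M_t\subset\Pi(\mu_t,\nu_t)$ be the set of optimal plans for~$h_t$.

\begin{theorem}\label{main}
Assume one of the following conditions{\rm:}

{\rm(a)} $T$ is a Souslin space, $\mathcal{T}=\mathcal{B}(T)$, and every
$h_t$ is lower semicontinuous{\rm;}

{\rm(b)} every $h_t$ is continuous.

\noindent
Then the function $K$ is $\mathcal{T}$-measurable. If $K$ is finite, then
there is a $(\mathcal{T},\mathcal{B}(\mathcal{P}(X\times Y)))$-measurable
mapping $t\mapsto\sigma_t$ with $\sigma_t\in M_t$ for all $t\in T$.
\end{theorem}

\begin{corollary}\label{dense}
If $K$ is finite in Theorem~{\rm\ref{main}}, then there are countably many
such mappings whose values at $t$ are dense in $M_t$ for every $t\in T$.
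\end{corollary}

Case (a) is Theorem~4.2 of \cite{BM}, now for all completely regular Souslin
spaces $X$ and~$Y$. Case (b) contains Theorems~4.1 and~4.5 of that paper, and
Corollary~\ref{dense} contains its Corollary~4.3.

\section{Auxiliary results and proofs}

The first lemma places the marginals on the Cantor set.

\begin{lemma}\label{lem-code}
A completely regular Souslin space $X$ has a stronger topology, with the same
Borel sets, in which it is homeomorphic to a Souslin subset of~$C$.
\end{lemma}
\begin{proof}
Let $p$ map a complete separable metric space with a base
$\{W_k\}_{k\ge1}$ continuously onto~$X$, and let $N_k$ be the closure of
$p(W_k)$. Every open set $O\subset X$ is a union of some of the sets~$N_k$.
Indeed, a point $x=p(w)\in O$ has a neighborhood $O'$ with closure in~$O$,
and if $w\in W_k\subset p^{-1}(O')$, then $x\in N_k\subset O$.
Hence the Borel mapping $e=(I_{N_k})_{k\ge1}\colon X\to C$ is injective.
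It takes open sets to relatively open subsets of $e(X)$, since
$e(N_k)=\{c\in e(X)\colon c_k=1\}$. The set $e(X)$ is Souslin by~(F1), so the
topology induced by $e$ has the required properties.
\end{proof}

The next lemma is the only step in which we use that $T$ is Souslin.

\begin{lemma}\label{lem-rect}
Let $T$ and $Z$ be Souslin spaces, let $\{U_n\}_{n\ge1}$ be a base of~$Z$, and
let $G\subset T\times Z$ be a Borel set with open sections~$G_t$. Then
$G=\bigcup_n (B_n\times U_n)$ for some Borel sets $B_n\subset T$.
\end{lemma}
\begin{proof}
Call a sequence of sets $E_0\subset T\times Z$, $E_1,E_2,\ldots\subset T$
{\it separated\/} if there are Borel sets $B_n\subset T\setminus E_n$,
$n\ge1$, with $E_0\subset\bigcup_{n\ge1}(B_n\times U_n)$. Put
$$
A_0=G,\qquad A_n=\{t\colon U_n\not\subset G_t\},\quad n\ge1 .
$$
These sets are Souslin by~(F1), because $A_n$ is the projection of
$(T\times U_n)\setminus G$. It suffices to show that the sequence $(A_n)$ is
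separated, since $B_n\cap A_n=\emptyset$ means that $B_n\times U_n\subset G$.
We use the following observation.

\vskip .05in
$(*)$ {\it If a sequence is not separated and one of its terms is a countable
union $E_k=\bigcup_j E_k^j$, then for some $j$ it remains not separated when
$E_k$ is replaced with~$E_k^j$.}
\vskip .05in

Otherwise let the sets $B_n^j$ separate the $j$th modified sequence. Put
$B_n=\bigcup_j B_n^j$ for $n\ne k$ and, if $k\ge1$, put
$B_k=\bigcap_j B_k^j$. Then $B_n\cap E_n=\emptyset$ for all $n\ge1$.
The sets $B_n\times U_n$ cover~$E_0$. This is clear for $k=0$. For $k\ge1$,
a point of $E_0$ not covered by the sets with $n\ne k$ lies in
$B_k^j\times U_k$ for every~$j$, hence in $B_k\times U_k$. This proves~$(*)$.

Suppose that $(A_n)$ is not separated, so that $A_0\ne\emptyset$. Write each
nonempty $A_n$ as $p_n(D_n)$, where $D_n$ is a complete separable metric space
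and $p_n$ is continuous. Take a sequence $k_1,k_2,\ldots$ of indices of
nonempty sets $A_n$ in which each such index occurs infinitely often.
At step $i$, write the current set $D_{k_i}$ as a countable union of nonempty
closed sets of diameter less than~$1/i$. By~$(*)$ we can replace $D_{k_i}$
with one of them so that the sequence of the sets $p_n(D_n)$ remains not
separated (the empty terms stay empty). By completeness each $D_n$ shrinks to
a point~$w_n$. Every neighborhood of $p_n(w_n)$ contains $p_n(D_n)$ at all
sufficiently late steps.

Let $p_0(w_0)=(t,z)\in G$, and choose $n$ with $z\in U_n\subset G_t$. Then
$t\notin A_n$. If $A_n$ is empty, put $V=T$. If not, then $t\ne p_n(w_n)$, and
we take an open set $V\ni t$ disjoint from some neighborhood of $p_n(w_n)$.
At a sufficiently late step $p_0(D_0)\subset V\times U_n$, and $V$ does not
meet the $n$th term of the sequence. So the sets $B_n=V$ and $B_m=\emptyset$,
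$m\ne n$, separate the sequence at that step, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Equip $X$ and $Y$ with the topologies from Lemma~\ref{lem-code}. By (F1)
and~(F5), this preserves the hypotheses, the plans and their costs. The weak
topology of $\mathcal{P}(X\times Y)$ can only become stronger, so measurability
and density in the new topology imply the same in the old one.
Thus we may assume that $X$ and $Y$ are Souslin subsets of~$C$. Put
$Z=X\times Y$ and $Q=C\times C$.

{\it Step 1: the cost function.}
Let $\{U_n\}$ be the clopen subsets of~$Q$. For every rational $c>0$ there are
sets $B_{c,n}\in\mathcal{T}$ such that
$$
\{(t,z)\in T\times Z\colon h(t,z)>c\}=\bigcup_n B_{c,n}\times(U_n\cap Z).
$$
In case (a) this is Lemma~\ref{lem-rect}. In case (b) take
$B_{c,n}=\{t\colon \inf_{U_n\cap Z}h_t>c\}$. This set is in $\mathcal{T}$,
because the infimum can be taken over a countable dense subset of
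$U_n\cap Z$. Enumerate the triples $(c,B_{c,n},U_n)$ as $(c_j,B_j,V_j)$ and put
$$
h_n(t,z)=\max_{j\le n}\, c_j I_{B_j}(t)I_{V_j}(z),\qquad t\in T,\ z\in Q.
$$
Then $h_n$ increases to $h$ on $T\times Z$. The function $h_n(t,\cdot)$ is
continuous on~$Q$ and is determined by which of the sets $B_1,\ldots,B_n$
contain~$t$.

{\it Step 2: the transportation cost.}
Let $\{O_k\}$ be the clopen subsets of~$C$. For $\sigma\in\mathcal{P}(Q)$ put
\begin{multline}\label{pen}
F_n(t,\sigma)=\int_Q h_n(t,z)\,\sigma(dz)\\
+n\sum_{k\le n}\Bigl(|\sigma(O_k\times C)-\mu_t(O_k)|
+|\sigma(C\times O_k)-\nu_t(O_k)|\Bigr).
\end{multline}
These functions are measurable in~$t$, continuous in~$\sigma$, and increase
with $n$ to a limit $F(t,\sigma)$. If the marginals of $\sigma$ are $\mu_t$
and~$\nu_t$, then the sum vanishes, and $\sigma(Z)=1$ by~(F2), so that
$\sigma\in\Pi(\mu_t,\nu_t)$. Otherwise some term of the sum is positive for
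large~$n$, since a measure on $C$ is determined by its values on clopen sets.
By monotone convergence,
\begin{equation}\label{lim}
F(t,\sigma)=\int_Z h_t\,d\sigma \ \ \hbox{if } \sigma\in\Pi(\mu_t,\nu_t),
\qquad F(t,\sigma)=+\infty \ \ \hbox{otherwise.}
\end{equation}

By (F3) and (F4) there is a continuous surjection
$q\colon C\to\mathcal{P}(Q)$. For a closed interval $J$ that meets
$C\subset[0,1]$ put
$$
m_J(t)=\sup_n\ \min_{s\in C\cap J}F_n(t,q(s)).
$$
This function is $\mathcal{T}$-measurable, since each minimum equals the
infimum over a countable dense subset of $C\cap J$. Moreover,
\begin{equation}\label{min}
m_J(t)=\min_{s\in C\cap J}F(t,q(s)).
\end{equation}
Indeed, $m_J(t)\le F(t,q(s))$ for all $s\in C\cap J$. Equality holds at any
common point of the decreasing nonempty compact sets
$\{s\in C\cap J\colon F_n(t,q(s))\le m_J(t)\}$.
By (\ref{lim}) and (\ref{min}) we have $K=m_{[0,1]}$, so $K$ is
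$\mathcal{T}$-measurable.

{\it Step 3: the optimal plan.}
Let $K$ be finite. The set
$$
L_t=\{s\in C\colon F(t,q(s))=K(t)\}
=\bigcap_n\{s\in C\colon F_n(t,q(s))\le K(t)\}
$$
is compact and nonempty, and $q(L_t)=M_t$ by~(\ref{lim}). For every closed
interval $J$ we have
\begin{equation}\label{hit}
\{t\colon L_t\cap J\ne\emptyset\}\in\mathcal{T},
\end{equation}
because this set is empty if $J$ misses~$C$ and equals $\{m_J=K\}$ otherwise,
by~(\ref{min}). Put $s_0(t)=\min L_t$. The inequality $s_0(t)\le r$ means that
$L_t$ meets $[0,r]$, so $s_0$ is $\mathcal{T}$-measurable. By~(F3), the mapping
$\sigma_t=q(s_0(t))\in M_t$ is measurable as a mapping to $\mathcal{P}(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{dense}}]
For a rational $a\in[0,1]$, let $s_a(t)$ be the least point of
$L_t\cap[a,1]$ if this set is nonempty, and let $s_a(t)=s_0(t)$ otherwise.
By~(\ref{hit}) the first case occurs on a set from~$\mathcal{T}$. On that set
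$s_a(t)\le r$ means that $L_t$ meets $[a,r]$. Hence $s_a$ is measurable.
If $s\in L_t$ and $a\le s$, then $a\le s_a(t)\le s$. So the points $s_a(t)$ are
dense in~$L_t$, and the plans $q(s_a(t))$ are dense in~$M_t$.
\end{proof}

\begin{remark}\label{rem}
\rm
(i) Some argument of the strength of Lemma~\ref{lem-rect} is unavoidable in
case~(a). We see this by the translation construction of Toneian
\cite[Theorem~2.1]{Ton}. Regard $C$ as a group under addition modulo~$2$, and
let $\mu_t=\nu_t=\lambda$ be its Haar measure. For a set
$B\in\mathcal{T}\otimes\mathcal{B}(C)$ with compact sections put
$$
h(t,x,y)=1-I_B(t,x+y).
$$
Every $h_t$ is lower semicontinuous. If $B_t=\emptyset$, then $K(t)=1$.
If $b\in B_t$, then the image of $\lambda$ under $x\mapsto(x,x+b)$ is a plan of
zero cost. So $1-K$ is the indicator of the projection of $B$ on~$T$.
Thus case~(a) includes Novikov's theorem that this projection is Borel.

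(ii) The same example shows that in case (a) one cannot take an arbitrary
measurable space~$T$. In the Polish space of trees on~$\mathbb{N}$, let $T_0$
consist of the trees with no infinite branch and $T_1$ of the trees with
exactly one. No Borel set contains $T_1$ and misses~$T_0$ (see
\cite[Section~35]{Kech} and \cite{CD}). Let $T=T_0\cup T_1$ with its Borel
$\sigma$-algebra, embed $\mathbb{N}^{\mathbb{N}}$ into $C$ as a Borel set, and
let $B$ be the set of pairs $(t,b)$ such that $b$ is an infinite branch of~$t$.
Then $B$ is Borel in $T\times C$ and its sections have at most one point,
but $K=I_{T_0}$ is not measurable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B07}
V.I. Bogachev, Measure Theory, vols.~1,~2, Springer, Berlin, 2007.

\bibitem{B22}
V.I. Bogachev, Kantorovich problems with a parameter and density constraints,
Siberian Math. J. 63 (1) (2022), 34--47.

\bibitem{BDM}
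V.I. Bogachev, A.N. Doledenok, I.I. Malofeev,
The Kantorovich problem with a parameter and density constraints,
Mat. Zametki 110 (6) (2021), 922--926 (in Russian).

\bibitem{BM}
V.I. Bogachev, I.I. Malofeev,
Kantorovich problems and conditional measures depending on a parameter,
J. Math. Anal. Appl. 486 (1) (2020), 123883.
Statement numbers refer to arXiv:1904.03642.

\bibitem{BM22}
V.I. Bogachev, I.I. Malofeev, Nonlinear Kantorovich problems with a parameter,
Bull. Irkutsk State Univ. Ser. Math. 41 (2022), 96--106.

\bibitem{BP}
L.D. Brown, R. Purves, Measurable selections of extrema,
Ann. Statist. 1 (5) (1973), 902--912.

\bibitem{CD}
R. Camerlo, U.B. Darji, Construction of Borel inseparable coanalytic sets,
Real Anal. Exchange 28 (1) (2002/03), 163--180.

\bibitem{DePR}
J. Dedecker, C. Prieur, P. Raynaud De Fitte,
Parametrized Kantorovich--Rubin\v{s}tein theorem and application to the
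coupling of random variables, Lect. Notes Stat. 187 (2006), 105--121.

\bibitem{Kech}
A.S. Kechris, Classical Descriptive Set Theory, Springer, New York, 1995.

\bibitem{KN}
A. Kucia, A. Nowak, On Baire approximations of normal integrands,
Comment. Math. Univ. Carolin. 30 (2) (1989), 373--376.

\bibitem{Sch}
M. Sch\"al, A selection theorem for optimization problems,
Arch. Math. 25 (1974), 219--224.

\bibitem{Ton}
D. Toneian, Measurable universality and selection in optimal transport,
arXiv:2611.37551 (2026).

\bibitem{V}
C. Villani, Optimal Transport, Old and New, Springer, New York, 2009.

\bibitem{Zhang}
X. Zhang, Stochastic Monge--Kantorovich problem and its duality,
Stochastics 85 (1) (2013), 71--84.

\bibitem{GW}
The $G$-equivariant Gromov--Wasserstein distance, preprint,
arXiv:2612.13644 (2026).

\end{thebibliography}
\end{document}
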